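\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand\theequation{\thetheo}
\def\equat{\refstepcounter{theo}\begin{equation}}
\def\endequat{\end{equation}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\CM{\mathbb{C}}\def\NM{\mathbb{N}}\def\ZM{\mathbb{Z}}
\def\SC{\mathcal{S}}\def\WC{\mathcal{W}}\def\CC{\mathcal{C}}
\def\a{\alpha}\def\b{\beta}\def\l{\lambda}\def\L{\Lambda}
\def\k{\kappa}\def\o{\omega}\def\e{\varepsilon}\def\G{\Gamma}\def\D{\Delta}
\def\At{\widetilde{A}}\def\Bt{\widetilde{B}}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\def\finl{~$\blacksquare$}
\def\cadre#1{\medskip\begin{center}\fbox{\begin{minipage}{0.78\textwidth}\it #1\end{minipage}}\end{center}\medskip}

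\begin{document}

\title[Energy levels of the two-centre Coulomb problem]{On the analytic continuation of the energy levels\\ of the two-centre Coulomb problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An electron in the field of two nuclei held at distance $R$ has infinitely many bound states. Their energies are real-analytic functions of $R>0$, called {\it terms}. Continuing them numerically to complex $R$, Solov'ev~\cite{S1} found series of branch points ({\it hidden crossings}) at which different terms are exchanged. The theory of slow atomic collisions which grew out of this~\cite{OS,S2,S3} works with the hypothesis that {\it all the terms of a given symmetry are branches of a single analytic function}.

The corresponding statement for the quartic oscillator was predicted by Bender and Wu~\cite{BW} and proved by Eremenko and Gabrielov~\cite{EG}. For Mathieu's equation it is a theorem of Sch\"afke (see~\cite{MSW} and~\cite[\S28.7]{DLMF}, and~\cite{V,DM} for extensions). These theorems deal with a linear pencil of operators with discrete spectrum. A term, however, is defined by two coupled eigenvalue problems, and the terms accumulate at a continuous spectrum. The evidence for the hypothesis is numerical and semiclassical, and we know of no proof of it, even for the ion $\mathrm{H}_2^+$.

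This paper proves it for all positive charges $Z_1$, $Z_2$ and all values of the angular momentum $m$ about the axis. Once these are fixed, the terms $E_{k,q}$ are indexed by two numbers of nodes (see~\S\ref{sub:separation}), and Theorem~\ref{theo:main} says the following:
\begin{itemize}
\item If $Z_1\neq Z_2$, then all the $E_{k,q}$ are analytic continuations of one another.

\item If $Z_1=Z_2$, then the same is true of all the even terms, and of all the odd terms. If the separation constant is continued along with the energy, these two classes remain distinct.
\end{itemize}
Thus the lowest term of each symmetry class determines all the others. The argument also applies to the eigenvalues of spheroidal harmonics, whose branch points have been computed numerically (see for instance~\cite{HG,SK}). We obtain in Theorem~\ref{theo:spheroidal}:
\begin{itemize}
\item The spheroidal eigenvalues of a given order and parity are branches of one analytic function.

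\item For a non-zero spin weight, all the spin-weighted spheroidal eigenvalues of a given order are branches of one analytic function.
\end{itemize}

We use two degenerations. Near $R=\infty$ we connect terms with the same $k$, and by winding many times around $R=0$ we connect terms with the same $q$. In both limits, quantization conditions involving Gamma functions are classical~\cite{KPS,AS}, and rigorous expansions are given in~\cite{GGHS,K}. The idea of reading branch points off such conditions goes back to~\cite{BW,S1,OS}. We do not locate any branch point. Instead, we rescale the spectral curve and keep track of its irreducible components in the limit. When $Z_1/Z_2$ is rational the limit curve may be reducible, and this case is settled with the elementary solutions of Demkov~\cite{D}.

\bigskip

\noindent{\bf Notation.--- } We put $\NM=\{0,1,2,\dots\}$. If $f$ and $g$ are real-analytic (possibly vector-valued) functions on intervals, then $f\sim g$ means that a germ of $g$ is obtained from a germ of $f$ by analytic continuation along a path in $\CM$. This is an equivalence relation. A {\it curve} is the zero set of a non-zero holomorphic function on a domain of $\CM^2$, and {\it component} always means irreducible component. For $r>0$, we set
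$$\Sigma_r=\Bigl\{|\rho|>r,~-\frac{\pi}{8}<\arg\rho<\frac{5\pi}{8}\Bigr\}
\qquad\text{and}\qquad
S_r=\Bigl\{|\o|>r,~-\frac{\pi}{12}<\arg\o<\frac{7\pi}{12}\Bigr\}.$$
The Whittaker functions $M_{\k,\mu}$, $W_{\k,\mu}$ and the Legendre functions $P_\nu^m$, $Q_\nu^m$ are those of~\cite{DLMF}.

\section{The two-centre problem}

\subsection{Separation of variables}\label{sub:separation}
Given $\mu_1,\mu_2\ge 0$, we denote by $\SC(p,\b,\l)$ the equation
$$\bigl((1-z^2)y'\bigr)'+\Bigl(\l-p^2(1-z^2)+2p\b z-\frac{\mu_1^2}{2(1-z)}-\frac{\mu_2^2}{2(1+z)}\Bigr)y=0.$$
A solution is {\it regular} at $1$ if it is the product of $(1-z)^{\mu_1/2}$ and a function holomorphic at $1$. Regularity at $-1$ is defined likewise, with $(1+z)^{\mu_2/2}$. We set $h_j=(1+\mu_j)/2$.

\cadre{We fix $Z_1,Z_2>0$ and $m\in\NM$, and we put $Z=Z_1+Z_2$, $t_j=Z_j/Z$, $\theta=t_1-t_2$ and $h=(m+1)/2$. Except in \S\ref{sub:normal} and in Sections~\ref{sec:connection} and~\ref{sec:spheroidal}, we take $\mu_1=\mu_2=m$.}

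Let $r_1$, $r_2$ be the distances to two points of $\mathbb{R}^3$ which are $R$ apart, and let
$$H(R)=-\frac12\nabla^2-\frac{Z_1}{r_1}-\frac{Z_2}{r_2}.$$
For $E<0$, define $p,\a>0$ by
\equat\label{eq:ER}
E=-\frac{Z^2}{2\a^2}\qquad\text{and}\qquad R=\frac{2p\a}{Z}.
\endequat
We recall the classical description of the bound states~\cite{KPS}. Let $\xi=(r_1+r_2)/R$ and $\eta=(r_2-r_1)/R$, and let $\varphi$ be the angle about the axis. The bound states of angular momentum $m$ and energy $E$ are spanned by products $y_{\rm rad}(\xi)\,y_{\rm ang}(\eta)\,e^{im\varphi}$ where, for some {\it separation constant} $\l$:
\begin{itemize}
\item $y_{\rm ang}$ solves $\SC(p,\theta\a,\l)$ on $(-1,1)$ and is regular at both ends;
\item $y_{\rm rad}$ solves $\SC(p,-\a,\l)$ on $(1,\infty)$, is regular at $1$ and decays at infinity.
\end{itemize}
For $R>0$ and $(k,q)\in\NM^2$, there is exactly one pair $(E,\l)$ for which $y_{\rm rad}$ has $k$ zeros and $y_{\rm ang}$ has $q$ zeros. It is a real-analytic function of $R$, which we denote by
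$$T_{k,q}(R)=\bigl(E_{k,q}(R),\l_{k,q}(R)\bigr).$$

\begin{theo}\label{theo:main}
Let $(k,q)$ and $(k',q')$ be two elements of $\NM^2$.
\begin{itemize}
\item[(a)] If $Z_1\neq Z_2$, then $T_{k,q}\sim T_{k',q'}$.
\item[(b)] If $Z_1=Z_2$, then $T_{k,q}\sim T_{k',q'}$ if and only if $q\equiv q' \bmod 2$.
\end{itemize}
\end{theo}

The proof will be completed in~\S\ref{sub:conclusion}.

\subsection{Normal form}\label{sub:normal}
For $p\neq0$, define $\rho$ and $\L$ by
\equat\label{eq:Lambda}
\rho=4p\qquad\text{and}\qquad \l=2p\L+\frac{\mu_1^2+\mu_2^2-2}{4}.
\endequat
We denote by $\WC(\rho,\k_1,\k_2)$ the equation
$$u''=\Bigl(\frac14-\frac{\k_1}{x}-\frac{\k_2}{\rho-x}+\frac{\mu_1^2-1}{4x^2}+\frac{\mu_2^2-1}{4(\rho-x)^2}\Bigr)u.$$
After the substitution $u=(1-z^2)^{1/2}y$, a decomposition into partial fractions gives
\equat\label{eq:normal}
\begin{cases}
\SC(p,\b,\l)\text{ becomes }\WC\bigl(\rho,\frac{\L+\b}{2},\frac{\L-\b}{2}\bigr) & \text{in the variable }x=2p(1-z),\\[1mm]
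\SC(p,-\a,\l)\text{ becomes }\WC\bigl(-\rho,\frac{\a-\L}{2},-\frac{\a+\L}{2}\bigr) & \text{in the variable }x=2p(z-1).
\end{cases}
\endequat
The regular solutions become those with exponents $h_1$ and $h_2$ at the two finite singular points.

\subsection{Bounds}
Fix $(k,q)$. Through $T_{k,q}$, the quantities $p$, $\a$, $\l$ and $\L$ become functions of $R$.

\begin{lem}\label{lem:bounds}
We have $\a\ge1$. Moreover:
\begin{itemize}
\item[(a)] As $R\to\infty$, both $\a$ and $\L$ stay bounded, $p\to\infty$ and $\a-\L\to 2k+2h$.
\item[(b)] As $R\to0$, $\a$ stays bounded, $p\to0$ and $\l\to l(l+1)$, where $l=q+m$.
\end{itemize}
\end{lem}

\begin{proof}
Since $H(R)=\sum_j t_j(-\frac12\nabla^2-Z/r_j)\ge -Z^2/2$, we have $\a\ge1$. By Sturm's theory, $\l$ is the $(q+1)$-th eigenvalue of
$$-\partial(1-z^2)\partial+\frac{m^2}{1-z^2}+p^2(1-z^2)-2p\theta\a z\qquad\text{on }(-1,1),$$
and $-\l$ is the $(k+1)$-th eigenvalue of
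$$-\partial(z^2-1)\partial+\frac{m^2}{z^2-1}+p^2(z^2-1)-2p\a z\qquad\text{on }(1,\infty).$$
Let $p^*=\max(p,1)$. We apply the min-max principle to the functions $\chi(p^*|z-1|)$, where $\chi$ runs over a fixed subspace of $C_c^\infty(1/2,1)$ of large enough dimension. This gives a constant $c$ such that
\equat\label{eq:minmax}
-2p|\theta|\a\le\l\le cp^*+2p|\theta|\a\qquad\text{and}\qquad -\l\le cp^*-2p\a.
\endequat
Hence $(1-|\theta|)p\a\le cp^*$. As $|\theta|<1$ and $p\a=ZR/2$, this proves~(a) except for the last limit.

By~(\ref{eq:normal}), the number $(\a-\L)/2$ is the $(k+1)$-th eigenvalue $\k$ of
$$-u''+\Bigl(\frac14+\frac{m^2-1}{4x^2}+v(x)\Bigr)u=\frac{\k}{x}\,u\qquad\text{on }(0,\infty),$$
where $\sup|v|=O(1/p)$. This eigenvalue increases with $v$, and it equals $(k+h)\sqrt{1+4v}$ when $v$ is constant. So it tends to $k+h$.

Now let $R\to0$. Then $p\le p\a=ZR/2\to0$, so $\l$ tends to the Legendre eigenvalue $l(l+1)$. The test functions $\chi(pz)$, with $\chi$ supported in $(2,3)$, give $-\l\le c'-4\a$ for some constant $c'$. So $\a$ is bounded.
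\end{proof}

\subsection{Elementary solutions}
The following solutions are classical; they were used for the two-centre problem in~\cite{D}.

\begin{lem}\label{lem:elementary}
Let $I,J\in\NM$ and $\b=I+J+m+1$. There is a function
$$\L_{I,J}(p)=J-I+\frac{(I+h)(J+h)}{p}+O(p^{-2}),$$
holomorphic near $p=\infty$, such that for $\L=\L_{I,J}(p)$ the equation $\SC(p,\b,\l)$ has a solution $(1-z^2)^{m/2}e^{pz}F(z)$, with $F$ a non-zero polynomial.
\end{lem}

\begin{proof}
Let $d=I+J$ and $f_n=p^n(1-z)^n$. The equation for $F$ reads $LF=\l F$, where
$$Lf_n=-2pn(n+m)f_{n-1}+\bigl(2p(2n-d)+(n+m)(n+m+1)\bigr)f_n+2(d-n)f_{n+1}.$$
So $L$ preserves the span of $f_0,\dots,f_d$. On this space $L/p$ is affine in $1/p$, and at $p=\infty$ it is triangular with distinct eigenvalues. By first-order perturbation theory, the eigenvalue attached to $n=J$ is
\begin{align*}
\l&=2p(J-I)+(J+m)(J+m+1)+I(J+1)(J+m+1)-(I+1)J(J+m)+O(1/p)\\
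&=2p(J-I)+2(I+h)(J+h)+\frac{m^2-1}{2}+O(1/p).
\end{align*}
We conclude with~(\ref{eq:Lambda}).
\end{proof}

\section{Limits of curves}

\subsection{Components}
We begin with four standard facts, in the form in which we need them.

\begin{lem}\label{lem:arcs}
Let $\CC$ be a curve in a domain $\Omega$.
\begin{itemize}
\item[(a)] A real-analytic map from an interval to $\CC$ has its image in a component.
\item[(b)] Let $R$ be a holomorphic function and $g$ a meromorphic map on $\Omega$. Let $\gamma_1$ and $\gamma_2$ be real-analytic arcs in the same component $X$, avoiding the poles of $g$, such that $R(\gamma_j(t))=t$. Then $g\circ\gamma_1\sim g\circ\gamma_2$.
\end{itemize}
\end{lem}

\begin{proof}
There are countably many components, and the preimage of each is either discrete or the whole interval. This gives~(a). For~(b), remove from $X$ its singular points, the poles of $g$ and the critical points of $R$. These form a discrete set, so what remains is a connected Riemann surface, meeting both arcs, on which $R$ is a local coordinate. A path in this surface provides the continuation.
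\end{proof}

\begin{lem}\label{lem:lift}
Let $G\subset\CM$ be a domain and $\D$ a disc. Let $\CC$ be a curve in a domain containing $G\times\overline{\D}$, and assume that it is disjoint from $G\times\partial\D$. Then a component which meets $G\times\D$ meets $\{g\}\times\D$ for every $g\in G$.
\end{lem}

\begin{proof}
Its intersection with $G\times\D$ projects to $G$ by a proper map with finite fibres. The image is therefore closed and open.
\end{proof}

\begin{lem}\label{lem:log}
Let $\phi$ be a non-zero meromorphic function on a domain $U$, with a simple zero or a simple pole. Then $\{(w,s)\in\CM\times U~|~e^w=\phi(s)\}$ is smooth and connected.
\end{lem}

\begin{proof}
It is a covering with group $2\pi i\ZM$ of the complement of the zeros and poles. A small loop around a simple zero or pole acts by a generator.
\end{proof}

For a sequence of sets $X_N$, we denote by $X_\infty$ the set of accumulation points of sequences $x_N\in X_N$. A holomorphic function is {\it reduced} if it vanishes to order one along each component of its zero set.

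\begin{lem}\label{lem:limit}
Let $f$ be a reduced holomorphic function on a domain $\Omega\subset\CM^2$. Let $f_N$ be holomorphic functions, defined on open sets which exhaust $\Omega$, and converging to $f$ locally uniformly. Write $\{f_N=0\}=X_N\cup Y_N$, where $X_N$ and $Y_N$ are unions of components, with no component in common. After passing to a subsequence:
\begin{itemize}
\item[(a)] $\{f=0\}=X_\infty\cup Y_\infty$, and these two sets are unions of components, with no component in common. They are unchanged by passing to a further subsequence.
\item[(b)] If a line $\ell$ meets $Y_\infty$ at an isolated point, then this point is a limit of points of $Y_N\cap\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Near any point of $\{f=0\}$, choose linear coordinates and a bidisc on which $f$ is a unit times a Weierstrass polynomial $F$. Its discriminant is non-zero, since $f$ is reduced. For large $N$, $f_N$ is a unit times a monic polynomial $F_N$, and $F_N\to F$. So the discriminant of $F_N$ is non-zero too, and $F_N=G_NH_N$, where $G_N$ and $H_N$ are monic with zero sets $X_N$ and $Y_N$.

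The roots of $G_N$ and $H_N$ are bounded, hence so are their coefficients. By Montel's theorem and a diagonal argument, we may assume that $G_N\to G$ and $H_N\to H$ on each bidisc of a countable cover. Then $F=GH$, and by continuity of roots the zero sets of $G$ and $H$ are $X_\infty$ and $Y_\infty$. This gives~(a), while (b) is Hurwitz's theorem for the restriction of $H_N$ to $\ell$.
\end{proof}

\subsection{Exponential ends}
Let $U$ be a disc. Let $\At$ and $\Bt$ be holomorphic functions on $S_r\times U$ which converge as $\o\to\infty$, locally uniformly on $U$, to non-zero functions $A$ and $B$. We consider the curve
$$\CC=\{(\o,s)\in S_r\times U~|~\Bt(\o,s)=e^{-\o}\At(\o,s)\}.$$
A component of $\CC$ is called {\it principal} if it contains points $(\o_n,s_n)$ such that $\o_n$ is real, $\o_n\to+\infty$ and $s_n$ converges in $U$.

\begin{prop}\label{prop:exp}
Assume that:
\begin{itemize}
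\item[(1)] $B/A$ has a simple zero or a simple pole in $U$;
\item[(2)] every common zero $s_0$ of $A$ and $B$ is a simple zero of both, $\At(\o,s_0)\neq0$ for large $\o$, and $\Bt(\o,s_0)/\At(\o,s_0)$ tends to a limit different from $B'(s_0)/A'(s_0)$.
\end{itemize}
Then $\CC$ has at most one principal component.
\end{prop}

\begin{proof}
For large $N\in\NM$, put $\o=2\pi iN-w$. In the coordinates $(w,s)$, the equation of $\CC$ converges locally uniformly on $\CM\times U$ to
$$f(w,s)=B(s)-e^wA(s).$$
By~(1),~(2) and Lemma~\ref{lem:log}, the function $f$ is reduced. The components of its zero set are $C=\{e^w=(B/A)(s)\}$ and the lines $\CM\times\{s_0\}$, where $s_0$ is a common zero.

Let $X$ be a principal component and $Y$ the union of all the other components. Let $X_N$ and $Y_N$ be these sets, written in the $N$-th system of coordinates. We claim that, along any subsequence as in Lemma~\ref{lem:limit},
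$$C\subset X_\infty.\leqno{(*)}$$

First, $X_\infty$ is not empty. Choose a small disc $\D$ around $\lim s_n$ such that $B$ has no zero on $\partial\D$. If $T$ is large, then the domain $G=S_r\cap\{\re\o>T\}$ satisfies the hypothesis of Lemma~\ref{lem:lift}. So $X$ meets $\{T+1+2\pi iN\}\times\D$ for every $N$, and $X_\infty$ meets $\{-T-1\}\times\overline{\D}$.

If $(*)$ fails, then $X_\infty$ contains a line $\ell=\CM\times\{s_0\}$, while $Y_\infty$ contains $C$ and does not contain $\ell$. Choose $w_0$ such that $e^{w_0}=B'(s_0)/A'(s_0)$, so that $(w_0,s_0)\in C\cap\ell$. By Lemma~\ref{lem:limit}(b), there are points $(w_N,s_0)\in Y_N$ with $w_N\to w_0$. At these points $\Bt/\At=e^{w_N}$, which tends to $B'(s_0)/A'(s_0)$. This contradicts~(2) and proves~$(*)$.

A second principal component $X'$ would lie in $Y$. Applying $(*)$ to $X'$ along a further subsequence, we would get $C\subset X_\infty\cap Y_\infty$, contrary to Lemma~\ref{lem:limit}(a).
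\end{proof}

\subsection{Logarithmic ends}
Now let $A$ and $B$ be holomorphic functions on $\{|\sigma|<r\}\times U$, and consider the curve
$$\CC=\bigl\{(\tau,s)~\big|~\re\tau<\log r,~s\in U,~B(e^\tau,s)=\exp(\tau e^{2\tau})A(e^\tau,s)\bigr\}.$$
This time a component is called {\it principal} if it contains points $(\tau_n,s_n)$ such that $\re\tau_n\to-\infty$, $\im\tau_n$ is bounded and $s_n$ converges in $U$.

\begin{prop}\label{prop:winding}
Assume that $A(0,\cdot)=0$, that $B(0,\cdot)$ has a simple zero, and that $A$ and $B$ have no common zero with $\sigma\neq0$. Then $\CC$ has at most one principal component.
\end{prop}

\begin{proof}
Let $X$ and $X'$ be principal components. Around the corresponding limits of $s_n$, choose small discs $\D$ and $\D'$ on whose boundaries $B(0,\cdot)$ does not vanish. Choose $r'<\min(r,1/e)$ so small that, for $|\sigma|<r'$, we have $|B|>3|A|$ on these boundaries and $B(\sigma,\cdot)$ has a simple zero.

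The set $\{\re\tau<\log r',~|\tau e^{2\tau}|<1\}$ is connected: it is stable under translations to the left, and it contains any given vertical segment once this is moved far enough to the left. Let $G$ be the connected component of
$$\{\re\tau<\log r',~\re(\tau e^{2\tau})<1\}$$
which contains it. Since $e<3$, Lemma~\ref{lem:lift} applies to $X$ over $G\times\D$ and to $X'$ over $G\times\D'$.

Fix a rational number $\sigma_0\in(0,r')$. Let $N$ run over the positive integers such that $N\sigma_0^2\in\ZM$, and put $\tau_N=\log\sigma_0+2\pi iN$. On the half-line $\tau=t+2\pi iN$, $t\le\log\sigma_0$, we have $\re(\tau e^{2\tau})=te^{2t}<0$. So $\tau_N\in G$. Hence $X$ meets $\{\tau_N\}\times\D$ and $X'$ meets $\{\tau_N\}\times\D'$.

Now put $\tau=\tau_N+w/(4\pi iN\sigma_0^2)$. Locally uniformly in $w$, we have $e^\tau\to\sigma_0$ and
$$\tau e^{2\tau}=\sigma_0^2\log\sigma_0+2\pi iN\sigma_0^2+w+O(1/N).$$
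So in the coordinates $(w,s)$ the equation of $\CC$ converges to $B(\sigma_0,s)-ce^wA(\sigma_0,s)$, for some $c\neq0$. This function is reduced, and its zero set is irreducible by Lemma~\ref{lem:log}. Both $X_\infty$ and $X'_\infty$ meet $\{w=0\}$, so Lemma~\ref{lem:limit}(a) forces $X=X'$.
\end{proof}

\section{Connection coefficients}\label{sec:connection}

In this section $\mu_1$ and $\mu_2$ are arbitrary non-negative numbers.

\subsection{Recessive solutions}
We use the Liouville--Green approximation~\cite[Chapter~6]{O} in the following form.

\begin{lem}\label{lem:LG}
Let $V$ and $\phi$ be holomorphic near a half-line $L=e^{i\psi}[1,\infty)$, with $\phi$ nowhere zero. Assume that they depend on a parameter and that, uniformly in this parameter,
$$\Bigl|V(x)-\frac{\phi''(x)}{\phi(x)}\Bigr|\le\frac{c}{|x|^2}\qquad\text{and}\qquad
\Bigl|\frac{\phi(t)}{\phi(x)}\Bigr|\le c\,e^{-|t-x|/c}\qquad(x,t\in L,~|t|\ge|x|).$$
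Then $u''=Vu$ has a unique solution such that $u/\phi\to1$ along $L$. Its Cauchy data at $e^{i\psi}$ are continuous (respectively holomorphic) in the parameter if $V$, $\phi$, $\phi'$ and $\phi''$ are.
\end{lem}

\begin{proof}
The function $v=u/\phi$ is given by the Volterra equation
$$v(x)=1+\int_x^\infty K(x,t)\Bigl(V(t)-\frac{\phi''(t)}{\phi(t)}\Bigr)v(t)\,dt,\qquad\text{where }K(x,t)=\int_x^t\frac{\phi(t)^2}{\phi(s)^2}\,ds.$$
The kernel $K$ and its $x$-derivative are uniformly bounded. So the series of iterates and its derivative converge uniformly, and dominated convergence applies to each term.
\end{proof}

For our equations, infinity is an irregular singular point of rank one. Along a direction in which one of the two formal solutions decays exponentially, there is up to a scalar only one decaying solution, called {\it recessive}. Its asymptotic behaviour persists in a sector around this direction~\cite[Chapter~7, \S2]{O}.

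\subsection{The limit $\rho\to\infty$}
We set
\equat\label{eq:omega}
\o=\rho-2(\k_1+\k_2)\log\rho.
\endequat

\begin{prop}\label{prop:connection}
Let $(\k_1,\k_2)$ range over a bounded open subset of $\CM^2$, and let $r$ be large. There are holomorphic functions $a_1,a_2,b_1,b_2,d$ of $\rho\in\Sigma_r$ and $(\k_1,\k_2)$ such that, uniformly as $\rho\to\infty$,
$$a_j\to\frac{e^{\pi i(h_j-\k_j)}}{\G(h_j+\k_j)},\qquad b_j\to\frac1{\G(h_j-\k_j)},\qquad d\to\frac1{\G(h_1-\k_1)}.$$
Moreover:
\begin{itemize}
\item[(a)] The equation $\WC(\rho,\k_1,\k_2)$ has a non-zero solution on the segment $(0,\rho)$ which is regular at both ends if and only if $b_1b_2=e^{-\o}a_1a_2$.
\item[(b)] If this solution is $e^{-x/2}x^{h_1}(\rho-x)^{h_2}$ times a polynomial, then $b_1b_2=a_1a_2=0$.
\item[(c)] If $\mu_1=\mu_2$ and $\k_1=\k_2$, then there is such a solution with $u(\rho-x)=\pm u(x)$ if and only if $b_1=\pm e^{-\o/2}a_1$.
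\item[(d)] The equation $\WC(-\rho,\k_1,\k_2)$ has a non-zero solution on $(0,\infty)$ which is regular at $0$ and decays at infinity if and only if $d=0$.
\end{itemize}
\end{prop}

\begin{proof}
We work in the plane slit along $\rho\cdot(-\infty,0]$ and $\rho\cdot[1,\infty)$. We take principal powers of $x/\rho$ and $1-x/\rho$, and $\log x=\log\rho+\log(x/\rho)$. Let
$$\phi_\pm(x)=\bigl(e^{x/2}x^{-\k_1}(1-x/\rho)^{\k_2}\bigr)^{\pm1}.$$
Let $L_+$ and $L_-$ be the half-lines of arguments $\arg\rho+3\pi/4$ and $\arg\rho-\pi/4$. On $L_\pm$ we have $\pm\re x\le-|x|\cos(3\pi/8)$, and $|\rho-x|$ is at least a constant times $|\rho|+|x|$. Since
$$\frac{\phi_\pm'}{\phi_\pm}=\pm\Bigl(\frac12-\frac{\k_1}{x}-\frac{\k_2}{\rho-x}\Bigr),$$
the hypotheses of Lemma~\ref{lem:LG} hold uniformly. We get recessive solutions $v_\pm$, asymptotic to $\phi_\pm$ along $L_\pm$.

A small rotation of $L_\pm$ does not change $v_\pm$, so these half-lines may be kept fixed when $\arg\rho$ varies a little. Hence $v_\pm$ is holomorphic in the parameters and is continuous at $\rho=\infty$, where our equation becomes Whittaker's. The limits are
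$$v_-^0=W_{\k_1,\mu_1/2}(x)\qquad\text{and}\qquad v_+^0=e^{-\pi i\k_1}W_{-\k_1,\mu_1/2}(e^{-\pi i}x).$$
They are linearly independent, so $(v_+,v_-)$ is a basis of solutions for large $\rho$.

Let $u_1=x^{h_1}(1+O(x))/\G(2h_1)$ be the solution which is regular at $0$. We define $a_1$ and $b_1$ by
$$u_1=b_1v_++a_1v_-.$$
As $\rho\to\infty$, the Frobenius series of $u_1$ tends to
$$\frac{M_{\k_1,\mu_1/2}(x)}{\G(2h_1)}=\frac{1}{\G(h_1-\k_1)}\,v_+^0+\frac{e^{\pi i(h_1-\k_1)}}{\G(h_1+\k_1)}\,v_-^0$$
(see~\cite[\S13.14(vii)]{DLMF}). This gives the limits of $a_1$ and $b_1$.

The change of variable $x\mapsto\rho-x$ preserves the slit plane and exchanges the indices $1$ and $2$. Performing the same construction in the variable $\rho-x$, we get functions $\hat\phi_\pm$, solutions $\hat v_\pm$, and a solution $u_2=b_2\hat v_++a_2\hat v_-$ which is regular at $\rho$. The definitions give $\hat\phi_\pm=e^{\pm\o/2}\phi_\mp$. The half-line $\rho-L_\pm$ has the same direction as $L_\mp$, and it lies on the same side of the slits. By uniqueness of recessive solutions, $\hat v_\pm=e^{\pm\o/2}v_\mp$, so that
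$$u_2=e^{-\o/2}a_2v_++e^{\o/2}b_2v_-.$$
Writing that $u_1$ and $u_2$ are proportional gives~(a). Under the hypothesis of~(c), we have $a_1=a_2$, $b_1=b_2$ and $u_2(x)=u_1(\rho-x)$, which gives~(c). In case~(b), the solution $u_1$ decays along $L_-$. So $b_1=0$, and then $a_1a_2=0$ by~(a).

For~(d), note that the argument of $-\rho$ stays away from $0$. So Lemma~\ref{lem:LG} applies on $[1,\infty)$ to $\WC(-\rho,\k_1,\k_2)$, with $\phi=e^{-x/2}x^{\k_1}(1+x/\rho)^{-\k_2}$. Let $d$ be the Wronskian of this recessive solution and of the regular solution at $0$, normalized like $u_1$. It tends to the Wronskian of $W_{\k_1,\mu_1/2}$ and $M_{\k_1,\mu_1/2}/\G(2h_1)$, which is $1/\G(h_1-\k_1)$.
\end{proof}

\begin{rema}\label{rem:omega}
Suppose that $\k_1$ and $\k_2$ are bounded holomorphic functions of $(\rho,s)\in\Sigma_r\times U$. If $r'$ is large and $(\o,s)\in S_{r'}\times U$, then by Rouch\'e's theorem~(\ref{eq:omega}) has exactly one solution $\rho$ with $|\rho-\o|<|\o|^{1/2}$, and this solution is holomorphic in $(\o,s)$. So $(\o,s)$ can be used as coordinates. They cover all the points $(\rho,s)$ for which $\rho$ is real and large.\finl
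\end{rema}

\section{Separated atoms}

This section is devoted to the proof of the following result.

\begin{theo}\label{theo:q}
If $Z_1\neq Z_2$, or if $q\equiv q'\bmod2$, then $T_{k,q}\sim T_{k,q'}$.
\end{theo}

\subsection{Elimination of the radial equation}
By Lemma~\ref{lem:bounds}(a), there is a compact set which contains the values of $\a$ along $T_{k,q}$ and $T_{k,q'}$ for all large $R$. Let $U$ be a disc containing this set and the two points $(k+m+1)/t_j$.

By~(\ref{eq:normal}) and Proposition~\ref{prop:connection}(d), the radial condition is
$$d\Bigl(\rho,\frac{\a-\L}2,-\frac{\a+\L}2\Bigr)=0.$$
The left-hand side tends to $1/\G(h-(\a-\L)/2)$. So for $\a\in U$ and $\rho\in\Sigma_r$, with $r$ large, it has exactly one zero $\L=\L_k(\rho,\a)$ at distance less than $1$ from $\a-2k-2h$. The function $\L_k$ is holomorphic and tends uniformly to $\a-2k-2h$. By Lemma~\ref{lem:bounds}(a), both our terms satisfy $\L=\L_k(\rho,\a)$ for large $R$.

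We substitute $\L_k$ in the angular equation. Its parameters $(\L_k\pm\theta\a)/2$ then satisfy
\equat\label{eq:kappa}
\k_j\longrightarrow t_j\a-k-h\qquad(j=1,2).
\endequat
We use the coordinates $(\o,\a)$ of Remark~\ref{rem:omega}. By~(\ref{eq:ER}) and~(\ref{eq:Lambda}), $R$ and $\l$ are holomorphic in these coordinates, and $E$ is meromorphic. For large $R$, each of our two terms is a real-analytic arc on which the angular condition holds, $\o$ is real and $\o\to+\infty$. By Lemma~\ref{lem:arcs}, it is enough to place both arcs on a curve to which Proposition~\ref{prop:exp} applies.

\subsection{The case $Z_1=Z_2$}
Here $\k_1=\k_2$ and $y_{\rm ang}$ has parity $(-1)^q$. By Proposition~\ref{prop:connection}(c), both arcs lie on the curve $\Bt=e^{-\o/2}\At$, where $\Bt=b_1$ and $\At=(-1)^qa_1$. Up to a factor without zeros, the limits are
$$B(\a)=\frac1{\G(k+m+1-\a/2)}\qquad\text{and}\qquad A(\a)=\frac1{\G(\a/2-k)}.$$
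They have no common zero, and $2(k+m+1)$ is a simple zero of $B$. So Proposition~\ref{prop:exp} applies, with $\o/2$ as first variable.

\subsection{The case $Z_1\neq Z_2$}
We may assume that $t_1>t_2$. Both arcs lie on the curve $\Bt=e^{-\o}\At$, where $\Bt=b_1b_2$ and $\At=a_1a_2$. Let
\equat\label{eq:AB}
\mathbf{B}(\k_1,\k_2)=\prod_{j=1}^2\frac1{\G(h_j-\k_j)}\qquad\text{and}\qquad
\mathbf{A}(\k_1,\k_2)=\prod_{j=1}^2\frac{e^{\pi i(h_j-\k_j)}}{\G(h_j+\k_j)}.
\endequat
The limits $B(\a)$ and $A(\a)$ are the values of $\mathbf B$ and $\mathbf A$ at the point~(\ref{eq:kappa}). The $j$-th factor of $B$ vanishes when $t_j\a$ is an integer $\ge k+m+1$. The $j$-th factor of $A$ vanishes when $t_j\a$ is an integer $\le k$.

\subsubsection*{Hypothesis~(1)}
We are free to enlarge $U$, so it suffices to find a simple zero or pole of $B/A$ anywhere in $\CM$. The numbers $nt_2/t_1$ and $(n+1)t_2/t_1$ differ by less than $1$, so they are never both integers. Hence there is an integer $n\ge k+m+1$ such that $nt_2/t_1\notin\ZM$. Then $n/t_1$ is a simple zero of $B$ and is not a zero of $A$.

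\subsubsection*{Hypothesis~(2)}
Let $\a_0$ be a common zero of $A$ and $B$. Then $\a_0>0$. Since $t_1>t_2$, we must have
$$n_1=t_1\a_0\in\ZM,\qquad n_2=t_2\a_0\in\ZM,\qquad n_1\ge k+m+1,\qquad 1\le n_2\le k.$$
Put $I=k-n_2$ and $J=n_1-k-m-1$; both lie in $\NM$. At $\a_0$, the point~(\ref{eq:kappa}) is $(h+J,-h-I)$. Only the first factor of $\mathbf B$ and the second factor of $\mathbf A$ vanish there, so the differentials at this point are
$$\mathrm{d}\mathbf B=c_1\,\mathrm{d}\k_1\qquad\text{and}\qquad \mathrm{d}\mathbf A=c_2\,\mathrm{d}\k_2,\qquad\text{with }c_1c_2\neq0.$$
Thus $\a_0$ is a simple zero of both $A$ and $B$, and
$$\frac{B'(\a_0)}{A'(\a_0)}=\frac{t_1c_1}{t_2c_2}.\leqno{(\clubsuit)}$$

We now apply Lemma~\ref{lem:elementary} twice. First, $\theta\a_0=n_1-n_2=I+J+m+1$. So by Proposition~\ref{prop:connection}(b), both $b_1b_2$ and $a_1a_2$ vanish when $\b=\theta\a_0$ and $\L=\L_{I,J}(p)$.

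Second, $\a_0=(I+n_2)+(J+n_2)+m+1$. After changing $z$ into $-z$, the lemma gives a solution $(z^2-1)^{m/2}e^{-pz}F(-z)$ of $\SC(p,-\a_0,\l)$, and this solution satisfies the radial condition. Since $J-I=\a_0-2k-2h$, the uniqueness of $\L_k$ shows that $\L_k(\rho,\a_0)=\L_{I+n_2,J+n_2}(p)$. Therefore
$$\delta:=\L_k(\rho,\a_0)-\L_{I,J}(p)=\frac{n_1n_2}{p}+O(p^{-2}).$$
So $\delta$ tends to $0$, and it is non-zero for large $p$.

When $\L$ increases by $\delta$ at fixed $\b$, both $\k_j$ increase by $\delta/2$. The derivatives of $b_1b_2$ and $a_1a_2$ with respect to the $\k_j$ converge to those of $\mathbf B$ and $\mathbf A$. Hence $\Bt(\o,\a_0)/\delta\to c_1/2$ and $\At(\o,\a_0)/\delta\to c_2/2$, and so
$$\lim_{\o\to\infty}\frac{\Bt(\o,\a_0)}{\At(\o,\a_0)}=\frac{c_1}{c_2}.\leqno{(\diamondsuit)}$$
As $t_1\neq t_2$, the values $(\clubsuit)$ and $(\diamondsuit)$ are different. This is hypothesis~(2), and Theorem~\ref{theo:q} is proved.\qed

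\begin{rema}
Common zeros occur already for the ion $\mathrm{HeH}^{2+}$: take $(Z_1,Z_2)=(2,1)$, $m=0$, $k=1$ and $\a_0=3$. The leading-order quantization condition would suggest that the corresponding term is detached from the others.\finl
\end{rema}

\section{The united atom}

\begin{theo}\label{theo:k}
If $q\ge m+2$, then $T_{k,q}\sim T_{k',q}$ for all $k,k'\in\NM$.
\end{theo}

We put $l=q+m$. By Lemma~\ref{lem:bounds}(b), the values of $\a$ along these two terms lie, for small $R$, in a compact interval $[1,c]$, and we may assume that $c\ge l+1$. Let $U$ be a disc containing this interval, with $0\notin\overline U$.

\cadre{Until the end of \S\ref{sub:condition}, $\a$ lies in a small neighbourhood of $\overline U$, and $p$ is a complex number of small modulus.}

\subsection{Monodromy at infinity}
The Legendre eigenvalue $l(l+1)$ is simple. It therefore extends to an eigenvalue $\l_l(p,\b)$ of $\SC(p,\b,\l)$ on $(-1,1)$, which is holomorphic for $\b$ bounded and $p$ small. The functions $y_n=P_n^m$ satisfy
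\equat\label{eq:recurrence}
(2n+1)zy_n=(n-m+1)y_{n+1}+(n+m)y_{n-1}.
\endequat
So second-order perturbation theory gives $\l_l(p,\b)=l(l+1)+(\gamma_0+\gamma_1\b^2)p^2+O(p^3)$, where $\gamma_0$ is a constant and
$$\gamma_1=\frac{2}{2l+1}\Bigl(\frac{l^2-m^2}{l(2l-1)}-\frac{(l+1)^2-m^2}{(l+1)(2l+3)}\Bigr)
=\frac{2\bigl(l(l+1)-3m^2\bigr)}{l(l+1)(2l-1)(2l+3)}.$$
Note that $\gamma_1>0$, because $l\ge2m+2$. For small $R$, both our terms satisfy $\l=\l_l(p,\theta\a)$. We are thus led to the radial equation
\equat\label{eq:radial}
\SC\bigl(p,-\a,\l_l(p,\theta\a)\bigr).
\endequat
We identify its solutions with their Cauchy data at $z=2$. Let $M(p,\a)\in\mathrm{SL}_2(\CM)$ be the monodromy $y(z)\mapsto y(ze^{2\pi i})$ along the circle $|z|=2$. Let $Q$ be the multiple of $Q_l^m$ such that $z^{l+1}Q\to1$ at infinity.

\begin{lem}\label{lem:floquet}
There are a holomorphic function $\e(p,\a)=\gamma\a^2p^2+O(p^3)$, with $\gamma\neq0$, and a basis $(e_+,e_-)$ of solutions, holomorphic in $(p,\a)$, such that
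$$Me_\pm=e^{\pm2\pi i\e}e_\pm\qquad\text{and}\qquad e_-(0,\a)=Q.$$
\end{lem}

\begin{proof}
Let $\mathbf M(p,\b,\l)$ be the monodromy of $\SC(p,\b,\l)$ along the same circle. Up to order $p^2$, the perturbation series for the angular eigenfunction is a linear combination of the $P_n^m$ with $|n-l|\le2$. The fact that it solves $\SC(p,\b,\l_l(p,\b))$ modulo $p^3$ follows formally from Legendre's equation and~(\ref{eq:recurrence}). The functions $Q_n^m$ satisfy the same relations, so the same combination of the $Q_n^m$ is a second solution modulo $p^3$. These two approximate solutions are independent and single-valued on $|z|>1$. Hence
$$\mathbf M(p,\b,\l_l(p,\b))=1+O(p^3).$$

Let $K=\partial_\l\mathbf M(0,\b,l(l+1))$; it does not depend on $\b$. For $p=0$ and $\l=\nu(\nu+1)$, the solution $Q_\nu^m$ is an eigenvector of $\mathbf M$ with eigenvalue $e^{-2\pi i\nu}$. Differentiating at $\nu=l$, we get $KQ=-2\pi iQ/(2l+1)$. The trace of $K$ is $0$, so its eigenvalues are distinct. Comparing $\l_l(p,\theta\a)$ with $\l_l(p,-\a)$, we find
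$$M(p,\a)=1+\gamma_1(\theta^2-1)\a^2p^2K+O(p^3).$$
So $(M-1)/p^2$ is holomorphic, with distinct eigenvalues. Diagonalizing it gives the lemma, with $\gamma=\gamma_1(\theta^2-1)/(2l+1)$.
\end{proof}

\subsection{The recessive solution}
In the variable $x=pz$, the equation~(\ref{eq:radial}) reads
\equat\label{eq:x}
\bigl((x^2-p^2)y'\bigr)'=\Bigl(\l+x^2-p^2-2\a x+\frac{m^2p^2}{x^2-p^2}\Bigr)y.
\endequat
We apply Lemma~\ref{lem:LG} to $(x^2-p^2)^{1/2}y$, with $\phi=e^{-x}x^\a$. This gives a solution $\mathbf y$, asymptotic to $e^{-x}x^{\a-1}$ as $x\to+\infty$, which is holomorphic in $(\log x,p,\a)$ for $|x|>|p|$. At $p=0$ it equals $2^{-\a}W_{\a,l+1/2}(2x)/x$. By~\cite[\S13.14(iii)]{DLMF}, in this case $x^{l+1}\mathbf y$ tends, as $x\to0$, to
$$g(\a)=\frac{2^{-\a-l}(2l)!}{\G(l+1-\a)}.$$
Write $p=e^\zeta$ and set $y_\infty(z)=p^{l+1}\mathbf y(pz)$, where $\log(pz)=\zeta+\log z$. This is a non-zero solution of~(\ref{eq:radial}), holomorphic in $(\zeta,\a)$. Replacing $\zeta$ by $\zeta+2\pi i$ changes it into $My_\infty$.

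\begin{lem}\label{lem:united}
As $\re\zeta\to-\infty$ with $\im\zeta$ bounded, $y_\infty$ is bounded uniformly in $\a$ and tends to $g(\a)Q$.
\end{lem}

\begin{proof}
Let $\mathbf v=x^{l+1}(\mathbf y,x\mathbf y')$, which is also $z^{l+1}(y_\infty,zy_\infty')$. For real $x\in[2|p|,1]$, the equation~(\ref{eq:x}) and the estimate $\l=l(l+1)+O(p^2)$ give
$$x\mathbf v'=\bigl(D+O(x+|p|^2x^{-2})\bigr)\mathbf v,\qquad\text{where }
D=\begin{pmatrix}l+1&1\\ l(l+1)&l\end{pmatrix}.$$
The eigenvalues of $D$ are $0$ and $2l+1$, and its kernel is spanned by $v_0=(1,-l-1)$. So $t^D$ is bounded for $0<t\le1$. The error term has bounded integral against $dx/x$. Integrating from $x=1$ downwards, we deduce from Gronwall's lemma that $\mathbf v$ is uniformly bounded. Taking $x=2|p|$ and moving along a bounded arc of $|z|=2$, we see that $y_\infty$ is bounded.

Now let $T\ge2$ and $T|p|\le x\le1$. By variation of constants,
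$$\mathbf v(T|p|)=(T|p|/x)^D\,\mathbf v(x)+O(x+T^{-2}).$$
We first let $p\to0$, and then $x\to0$. Since the solution at $p=0$ satisfies $\mathbf v(x)\to g(\a)v_0$, we get
$$\limsup_{p\to0}\|\mathbf v(T|p|)-g(\a)v_0\|=O(T^{-2}).$$
So any limit point of $y_\infty$ is a solution $y$ of Legendre's equation such that $z^{l+1}y\to g(\a)$ along some ray. The only such solution is $g(\a)Q$.
\end{proof}

\subsection{The quantization condition}\label{sub:condition}
Write
$$y_\infty=c_-e^{-\e\zeta}e_-+c_+e^{\e\zeta}e_+.$$
By Lemma~\ref{lem:floquet}, the coefficients $c_\pm$ are $2\pi i$-periodic in $\zeta$, so they are functions of $(p,\a)$. By Lemma~\ref{lem:united} they extend holomorphically to $p=0$, with
$$c_-(0,\a)=g(\a)\qquad\text{and}\qquad c_+(0,\a)=0.$$
Since $y_\infty\neq0$, they have no common zero with $p\neq0$.

Let $y_0=(z-1)^{m/2}(1+O(z-1))$ be the solution of~(\ref{eq:radial}) which is regular at $1$, and let $w_\pm=\det(y_0,e_\pm)$. At $p=0$, the solution $y_0$ is a multiple of $P_l^m$, so $w_-$ is a non-zero constant. Hence $w_-\neq0$ for small $p$. We claim that
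$$w_+\neq0\qquad\text{for small }p\neq0.\leqno{(\heartsuit)}$$
Indeed, $M$ is the product of the local monodromies at $1$ and $-1$. Each of these has $(-1)^m$ as its only eigenvalue, and $y_0$ is an eigenvector of the first. If $w_+=0$, then $y_0$ is an eigenvector of $M$, hence also of the second, and so $My_0=y_0$. This is impossible, because $e^{2\pi i\e}\neq1$ for small $p\neq0$.

For real $\zeta$, the radial condition is $\det(y_0,y_\infty)=0$, that is,
$$c_-w_-=-e^{2\e\zeta}c_+w_+.$$
By Lemma~\ref{lem:floquet}, we can write $2\e=p^2e^{2\chi}$, with $\chi$ holomorphic in $(p,\a)$. Put $\sigma=pe^\chi$ and $\tau=\zeta+\chi$. For small $r$, the pair $(\sigma,\a)$ is a system of coordinates ranging over $\{|\sigma|<r\}\times U$. We have $\sigma=e^\tau$ and $2\e=\sigma^2$, so the condition becomes
$$B=\exp(\tau e^{2\tau})A,\qquad\text{where}\quad B=c_-w_-\quad\text{and}\quad A=-e^{-\sigma^2\chi}c_+w_+.$$
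Here $A(0,\cdot)=0$. The function $B(0,\cdot)$ is a non-zero multiple of $g$, so it has a simple zero at $l+1$. By $(\heartsuit)$, $A$ and $B$ have no common zero with $\sigma\neq0$. So Proposition~\ref{prop:winding} applies.

For small $R$, the terms $T_{k,q}$ and $T_{k',q}$ are real-analytic arcs in this curve. By Lemmas~\ref{lem:arcs}(a) and~\ref{lem:bounds}(b), they lie in principal components, hence in the same one. As $R$, $E$ and $\l$ are holomorphic in $(\tau,\a)$, Theorem~\ref{theo:k} follows from Lemma~\ref{lem:arcs}(b).\qed

\subsection{Conclusion}\label{sub:conclusion}
We can now prove Theorem~\ref{theo:main}. Assume that $Z_1\neq Z_2$ or that $q\equiv q'\bmod2$. Choose $q_0\ge m+2$ of the same parity as $q$. By Theorems~\ref{theo:q} and~\ref{theo:k},
$$T_{k,q}\sim T_{k,q_0}\sim T_{k',q_0}\sim T_{k',q'}.$$

It remains to see that parity is preserved when $Z_1=Z_2$. Let $y=(1-z)^{m/2}(1+O(1-z))$ be the solution of $\SC(p,0,\l)$ which is regular at $1$. Then $y(0)$ and $y'(0)$ are entire functions of $\l$ and $p^2=-ER^2/2$, with no common zero. The first vanishes along $T_{k,q}$ for odd $q$, and the second for even $q$. These identities persist under analytic continuation, so terms of different parities are not equivalent.\qed

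\section{Spheroidal harmonics}\label{sec:spheroidal}

\cadre{In this last section, the order $m$ and the spin weight $s$ are arbitrary real numbers, and $\mu_1=|m+s|$, $\mu_2=|m-s|$.}

The spin-weighted spheroidal equation, which is the angular equation for perturbations of a Kerr black hole (see~\cite{BCC}), is
$$\bigl((1-z^2)y'\bigr)'+\Bigl(p^2z^2-2psz+s+\mathcal{A}-\frac{(m+sz)^2}{1-z^2}\Bigr)y=0.$$
For real $p$, let $\mathcal A_0(p)<\mathcal A_1(p)<\cdots$ be the values of $\mathcal A$ for which it has a non-zero bounded solution on $(-1,1)$. They are real-analytic in $p$. For $s=0$, they are the classical spheroidal eigenvalues.

\begin{theo}\label{theo:spheroidal}
Let $q,q'\in\NM$.
\begin{itemize}
\item[(a)] If $s\neq0$, then $\mathcal A_q\sim\mathcal A_{q'}$.
\item[(b)] If $s=0$, then $\mathcal A_q\sim\mathcal A_{q'}$ if and only if $q\equiv q'\bmod2$.
\end{itemize}
\end{theo}

\begin{proof}
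The equation is $\SC(p,-s,\l)$, with $\l=\mathcal A+s(s+1)+p^2$. The min-max argument giving~(\ref{eq:minmax}) shows that $\L$ is bounded along each eigenvalue as $p\to+\infty$. We have $\k_1=(\L-s)/2$ and $\k_2=(\L+s)/2$. We use the coordinates $(\o,\L)$ of Remark~\ref{rem:omega}, with $\L$ in a large disc. By Lemma~\ref{lem:arcs}, the equivalences follow once we have checked the hypotheses of Proposition~\ref{prop:exp}.

Assume that $s\neq0$, and take $\Bt=b_1b_2$ and $\At=a_1a_2$. Their limits are given by~(\ref{eq:AB}). At a common zero, one of the $\k_j$ would lie in $h_j+\NM$ and the other in $-h_j-\NM$. This would give $|s|\ge h_1+h_2=1+\max(|m|,|s|)$, which is absurd. So hypothesis~(2) is empty.

The zeros of $B$ form the two progressions $2h_1+s+2\NM$ and $2h_2-s+2\NM$, and the smallest one is simple unless $h_2-h_1=s$. The zeros of $A$ form the two progressions $-2h_1+s-2\NM$ and $-2h_2-s-2\NM$, and the largest one is simple unless $h_2-h_1=-s$. As $s\neq0$, hypothesis~(1) holds. This proves~(a).

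If $s=0$, we use Proposition~\ref{prop:connection}(c), with $\Bt=b_1$, $\At=(-1)^qa_1$ and the variable $\o/2$. The zeros of the limits are simple, and they form the disjoint sets $2h_1+2\NM$ and $-2h_1-2\NM$. So eigenvalues of the same parity are equivalent. The converse is proved as in~\S\ref{sub:conclusion}.
\end{proof}

\end{document}
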